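\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\X}{\mathcal P}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Sl}{\mathcal S}
\newcommand{\F}{\mathfrak F}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\uuC}{\underline{\underline{\mathcal C}}}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\A}{\mathsf A}
\newcommand{\LL}{\mathsf L}
\newcommand{\nn}{\mathbf n}
\newcommand{\oS}{\mathring\Sigma}
\newcommand{\hS}{\widehat\Sigma}
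\newcommand{\hM}{\widehat M}
\newcommand{\tM}{\widetilde M}
\newcommand{\pp}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\reg}{\mathrm{reg}}

\title[General relativity with corners]{Hamiltonian general relativity with corners:\\ the reduced phase space of causal diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry out constraint reduction and flux superselection for vacuum general relativity on a compact spacelike hypersurface with boundary $S$, in every spacetime dimension at least four and for every cosmological constant. The constraints do not come from a group action, so reduction by stages does not apply. Its conclusions nevertheless hold.

The first stage needs no boundary conditions and no assumption on mean curvature or symmetries. It gives a weakly symplectic Fr\'echet manifold, the moduli space of causal diamonds with framed corner. Diffeomorphisms of $S$ and normal boosts act on it. The momentum map consists of the area density and the normal connection of the corner, and every value of this flux occurs. On an open dense set the action is principal, and the flux superselection sectors are locally products of a fixed manifold with coadjoint orbits.

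The reduced phase space need not be Hausdorff. We exhibit two inequivalent slices of extremal Kerr--de Sitter spacetime that no continuous Dirac observable distinguishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory assigns to a hypersurface $\Sigma$ a symplectic space $(\X,\omega)$ of fields and a set $\C\subset\X$ of solutions of the constraints. Physical states are obtained by dividing $\C$ by the null directions of $\omega|_\C$. If $\Sigma$ has a boundary $S$, called the \emph{corner}, some gauge transformations are not null directions. They survive as symmetries of the quotient.

Riello and Schiavina \cite{RS} organised this phenomenon as a reduction in two stages. \emph{Constraint reduction} gives a symplectic space $\uC$ with a Hamiltonian action of a flux group $\uG$. \emph{Flux superselection} decomposes $\uC/\uG$ into sectors labelled by coadjoint orbits. Their construction starts from a Hamiltonian group action on $\X$. It also assumes that the constraint set and the quotients are smooth, and that the gauge directions are symplectically closed. They single out theories without a momentum map, with general relativity as the main example, as an important open case.

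On a spacelike hypersurface the obstruction is well known. The brackets of the Einstein constraints have structure functions, and the constraints are not the momentum map of a group action \cite{BFW,BSW}. There is also an analytic difficulty. Gauge equivalence includes time evolution, so a local gauge fixing gives a chart of the quotient only if a long evolution cannot bring the data back near their starting point.

We show that the corner removes both difficulties. In place of a gauge group we use the isometries between maximal developments. Every such isometry extends smoothly to the corner, where it induces a diffeomorphism and a boost. This produces the flux group. Moreover, a Cauchy surface is recovered from its data and its position at one corner point by ordinary differential equations. This rules out returns, without any information on the long-time behaviour of the Einstein equations.

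\subsection*{Summary of results}

Throughout, $\Sigma$ is a compact connected manifold of dimension $n\ge3$, with interior $\oS$ and nonempty, possibly disconnected, boundary $S$. The cosmological constant $\Lambda\in\mathbb R$ is arbitrary. The ADM phase space $(\X,\omega)$ consists of all pairs $z=(h,K)$ of a Riemannian metric and a symmetric $2$-tensor, smooth up to $S$. The set of vacuum data is $\C\subset\X$. For $z\in\C$, the \emph{causal diamond} $M_z$ is the maximal globally hyperbolic vacuum development of $z|_{\oS}$. Isometries of spacetimes are understood to be onto and to preserve time orientation.

Let $\nu$ be the outward unit normal of $S$ in $\Sigma$. Let $\sigma$ be the induced metric of $S$, $a$ its area density, and $\alpha=K(\nu,\cdot)|_{TS}$ the normal connection. The \emph{flux map} is
\[
\mu:\X\to\F\doteq\{\text{positive densities on }S\}\times\Omega^1(S),\qquad \mu(z)=(a,\alpha).
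\]
Let $\Diff_\Sigma(S)\subset\Diff(S)$ be the open subgroup of diffeomorphisms that extend to $\Sigma$. The \emph{flux group} and its right action on $\F$ are
\begin{gather*}
\uG\doteq\Diff_\Sigma(S)\ltimes C^\infty(S),\qquad
(\phi_1,\beta_1)(\phi_2,\beta_2)=(\phi_1\phi_2,\ \beta_1\circ\phi_2+\beta_2),\\
(a,\alpha)\cdot(\phi,\beta)=(\phi^*a,\ \phi^*\alpha+d\beta).
\end{gather*}
This is the coadjoint action for the pairing $\langle(a,\alpha),(y,\beta)\rangle=2\int_S(\alpha(y)+\beta)\,a$, where $y\in\mathfrak X(S)$.

\begin{maintheorem}[Constraint reduction]\label{T1}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\C$ is a coisotropic submanifold of $\X$. Its characteristic directions are exactly the hypersurface deformations whose lapse and shift satisfy $N=\pp_\nu N=0$ and $Y=0$ on $S$.
\item Every isometry $\psi:M_{z'}\to M_z$ extends smoothly to the corner. It induces there an element $\pp\psi\in\uG$, which determines $\psi$.
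\item Write $z\sim z'$ if there is an isometry with $\pp\psi=1$. Then $\uC\doteq\C/\!\sim$ is a manifold, possibly non-Hausdorff, modelled on nuclear Fr\'echet spaces. The projection $\pi_\circ:\C\to\uC$ is a submersion, and the connected components of its fibres are the characteristic leaves. There is a unique weak symplectic form $\uo$ with $\pi_\circ^*\uo=\omega|_\C$.
\end{enumerate}
\end{maintheorem}

Call $z\in\C$ \emph{regular} if $(S,\sigma)$ has no nontrivial isometry and $S$ is not totally geodesic in spacetime.

\begin{maintheorem}[Flux superselection]\label{T2}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\uG$ acts smoothly and symplectically on $\uC$, with equivariant momentum map $\mu$. The stabiliser of $[z]$ is isomorphic to the isometry group of $M_z$. The quotient $\uuC\doteq\uC/\uG$ is the set of isometry classes of the diamonds $M_z$.
\item At every point of $\uC$, the infinitesimal $\uG$-orbit and $\ker d\mu$ are each the symplectic orthogonal of the other.
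\item The regular data form an open dense invariant set $\uC_\reg$, which is a principal $\uG$-bundle over a possibly non-Hausdorff Fr\'echet manifold $\uuC_\reg$. It has equivariant local trivialisations
\[
\uC_\reg\simeq_{\mathrm{loc}}\mathcal R\times\mathcal U\times\uG,\qquad \mu(r,f,\gamma)=f\cdot\gamma,
\]
with $\mathcal U\subset\F$ open and $\mathcal R$ open in a Fr\'echet space. In particular, for every coadjoint orbit $\mathcal O\subset\F$, the sector $\mu^{-1}(\mathcal O)/\uG$ is $\mathcal R\times(\mathcal O\cap\mathcal U)$ in such a chart.
\item Every flux occurs: $\mu:\uC_\reg\to\F$ is a surjective submersion.
\end{enumerate}
\end{maintheorem}

The two stages fit into the diagram
\[
\xymatrix@R=.6cm{
\X & \;\C\; \ar@{_(->}[l] \ar@{->>}[r]^{\pi_\circ} & \uC \ar@{->>}[r] \ar@{->>}[d]_{\mu} & \uuC \ar@{->>}[d]\\
 & & \F \ar@{->>}[r] & \F/\uG
}
\]
The words ``possibly non-Hausdorff'' cannot be removed from Theorem \ref{T1}.

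\begin{maintheorem}[Separation]\label{T3}
The points of $\uC$ that can be separated by open sets from every other point contain a dense $G_\delta$ set. However, for $\Sigma=S^2\times[-1,1]$ and every $\Lambda>0$, the space $\uC$ is not Hausdorff. There are $z^+\not\sim z^-$ in $\C$ at which every continuous function on $\C$ that is constant on characteristic leaves takes the same value.
\end{maintheorem}

We do not decide whether $\uC$ is Hausdorff for $\Lambda\le0$. We also do not describe the singularities of $\uuC$ at non-regular data, or count the components of a sector.

Section \ref{s:prelim} collects analytic tools, and Section \ref{s:linear} contains the linear theory. Section \ref{s:diamonds} derives the flux group from the geometry of diamonds. Both reductions are performed in Section \ref{s:reduction}. Section \ref{s:kds} proves Theorem \ref{T3}.

\subsection*{Literature comparison}

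For closed $\Sigma$, the classical structure and slice theorems \cite{FMM,AMM,IM} assume a Cauchy surface of constant mean curvature, and the constraint set is singular at data with Killing fields. We borrow from this theory the use of conformal variations and of Killing initial data \cite{Mon}. Manifold structures on constraint sets with prescribed boundary behaviour were obtained in \cite{CD,McC,An}. The smoothness of $\C$ is close to those results. Our main concern is the quotient.

The closest work is that of Hrytseniak, Mrini, Riello and Schiavina \cite{HMRS}. They perform both stages for four-dimensional gravity on a caustic-free \emph{null} segment, under a regularity assumption for the second stage, and find the same flux group. There a Hamiltonian group action exists and the constraints are transport equations. They note that the method of \cite{RS} is obstructed on spacelike hypersurfaces. Andrade e Silva and Jacobson \cite{AJ,And} reduced disc-shaped diamonds in $2+1$ dimensions, where there are no local degrees of freedom, for $\Lambda\le0$ and fixed corner metric.

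The corner charges themselves are known. The boundary terms go back to \cite{RT}, and the conjugacy of area and boost appears in \cite{CT}. Corner symmetry groups and their coadjoint orbits are studied in \cite{DF,DFMS}. A Poisson structure on the corner fields of Palatini--Cartan gravity is derived in \cite{CFT}. These works do not construct the reduced phase space of the region as a manifold.

\section{Preliminaries}\label{s:prelim}

\subsection{Infinite-dimensional geometry}

A map between Fr\'echet spaces is smooth if it sends smooth curves to smooth curves. This agrees with smoothness defined by continuous directional derivatives \cite{KM}. A \emph{submersion} is a map that is a projection in suitable charts.

Ellipticity of a boundary value problem is meant in the sense of \cite{ADN}, with equal weights on the unknowns and each equation weighted by its order. Such a problem is Fredholm on smooth sections.

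\begin{lemma}[Elliptic implicit functions]\label{l:ift}
Consider a system with a parameter $p$ in a Fr\'echet space, whose unknowns are $\zeta\in\mathbb R^m$ and a section $u$ of a vector bundle over $\Sigma$. Suppose each equation is given by a smooth function of $(p,\zeta,x,j^ku(x))$, and is imposed on $\Sigma$, imposed on $S$, or integrated over $\Sigma$. Suppose that at a smooth solution $(p_0,\zeta_0,u_0)$:
\begin{enumerate}[label=(\alph*)]
\item the equations of the first two kinds linearise in $u$ to an elliptic boundary value problem;
\item the linearisation of the whole system in $(\zeta,u)$ is bijective on smooth sections.
\end{enumerate}
Then for $p$ near $p_0$ there is a unique smooth solution near $(\zeta_0,u_0)$, and it depends smoothly on $p$.
\end{lemma}

\begin{proof}
Take $u\in H^l$ with $l$ large. The system is a smooth map between the corresponding Sobolev spaces. Its linearisation is an isomorphism by (b) and the elliptic estimates. The Banach implicit function theorem with Fr\'echet parameters \cite{Glo} gives a locally unique solution, smooth in $p$ with values in $H^l$.

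Shrink the parameter set once, so that the linearisation stays elliptic and invertible along the solution. By nonlinear elliptic regularity \cite[Ch.~6]{Mor}, each $u(p)$ is smooth. The linearisation at $u(p)$ is then invertible at every level $l'\ge l$. Apply the implicit function theorem at that point and level. By uniqueness, $u(p)$ is smooth in $p$ with values in every $H^{l'}$, on the same parameter set.
\end{proof}

Let $\LL W$ be the trace-free part of $\mathcal L_Wh$. For $n\ge3$ one has Korn's inequality $\|W\|_{H^1}\le C(\|\LL W\|_{L^2}+\|W\|_{L^2})$, with no boundary condition \cite{Dain}. Hence $\dv\LL$ is elliptic with each of the three variational boundary operators
\begin{equation}\label{e:bc}
W|_S;\qquad \LL W(\nu,\cdot);\qquad \big(h(W,\nu),\ \LL W(\nu,\cdot)|_{TS}\big).
\end{equation}

We use two results of Ebin \cite{Ebin}. The group $\Diff(S)$ acts properly on metrics. Since $\dim S\ge2$, metrics without nontrivial isometries are open and dense.

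\subsection{Globally hyperbolic spacetimes}

Our Cauchy surfaces are met exactly once by every inextendible causal curve. Write $J=J^+\cup J^-$. Given a Cauchy surface, the \emph{shadow} $\sh(C)$ of a set $C$ is the intersection of $J(C)$ with that surface. Shadows of compact sets are compact, and shadows of points are connected. The domain of dependence of an open subset $U$ of the surface is the open set $\{q:\sh(q)\subset U\}$. See \cite{ON} for causal theory.

Suppose an open set $D\subset M$ has a Cauchy surface that is also one for $M$. Then every inextendible causal curve of $M$ meets $D$ in exactly one interval. So shadows of points of $D$ are the same in $D$ and in $M$, and every Cauchy surface of $D$ is one for $M$.

We use the following theorems.
\begin{itemize}
\item Vacuum data have a maximal globally hyperbolic development, into which every other globally hyperbolic development embeds \cite{CG}. It is also the maximal development of each of its spacelike Cauchy surfaces.
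\item Every smooth spacelike Cauchy surface is the zero set of a \emph{Cauchy temporal function}: a smooth function with timelike gradient that increases from $-\infty$ to $\infty$ along every inextendible future causal curve \cite{BS}.
\item Killing initial data extend uniquely to a Killing field of the development \cite{Mon,FMM}.
\end{itemize}

\section{Constraint and flux maps}\label{s:linear}

\subsection{Basic definitions}

The space $\X$ is open in the Fr\'echet space $\E$ of pairs $v=(\delta h,\delta K)$ of symmetric $2$-tensors. Put $\tau=\tr K$, $p=K-\tau h$ and $\pi=p^\sharp\,\mathrm{vol}_h$. The symplectic form is
\[
\omega(v,w)=\int_\Sigma \delta_vh\cdot\delta_w\pi-\delta_wh\cdot\delta_v\pi .
\]
The constraint set is $\C=\Phi^{-1}(0)$, where for a lapse and shift $\xi=(N,Y)$
\[
\langle\Phi(z),\xi\rangle=\int_\Sigma\Big(N\big(|K|^2-\tau^2-R_h+2\Lambda\big)-2(\dv p)(Y)\Big)\mathrm{vol}_h .
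\]
Let $\nn$ be the future unit normal. For $z\in\C$, moving $\Sigma$ along $N\nn+Y$ changes the data by
\begin{equation}\label{e:rho}
\rho_z(\xi)=\Big(2NK+\mathcal L_Yh,\ \ \nabla^2N+N\big(2K^2-\tau K-\mathrm{Ric}_h+\tfrac{2\Lambda}{n-1}h\big)+\mathcal L_YK\Big),
\end{equation}
and $D\Phi\circ\rho=0$. These are Hamilton's equations for $\langle\Phi,\xi\rangle$. Keeping the boundary terms in the integration by parts gives
\begin{equation}\label{e:green}
\omega(\rho(\xi),v)=\langle D\Phi(v),\xi\rangle+B(\xi,v),
\end{equation}
where
\begin{multline*}
B(\xi,v)=\int_S\Big(N(\dv\delta h-d\tr\delta h)(\nu)+\pp_\nu N\tr\delta h-\delta h(\nabla N,\nu)\Big)a\\
-\int_Sh(Y,\nu)\langle p,\delta h\rangle\,a+2\,\delta\!\int_Sp(\nu,Y)\,a .
\end{multline*}

\begin{definition}
The \emph{corner-preserving} and the \emph{constraint} deformations are, respectively,
\begin{align*}
\V_1&\doteq\{\xi:\ N=0,\ h(Y,\nu)=0\ \text{on }S\},\\
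\V_0&\doteq\{\xi:\ N=\pp_\nu N=0,\ Y=0\ \text{on }S\}.
\end{align*}
For $\xi\in\V_1$ put $\pp\xi=(Y|_S,\pp_\nu N)\in\mathrm{Lie}(\uG)$. Put also $\Psi_0=\Phi$ and $\Psi_1=(\Phi,\mu)$.
\end{definition}

The map $\xi\mapsto\pp\xi$ is onto, with kernel $\V_0$. Since $2\delta a=(\tr_\sigma\delta h)\,a$, we have
\begin{equation}\label{e:flux}
B(\xi,v)=D\langle\mu,\pp\xi\rangle(v)\qquad(\xi\in\V_1).
\end{equation}

\subsection{Flux annihilators}

In the rest of this section we work at a fixed $z_0\in\C$.

\begin{lemma}\label{l:ann}
If $B(\xi,v)=0$ whenever $D\mu(v)=0$, then $\xi\in\V_1$. If $B(\xi,v)=0$ whenever $\delta\sigma=0$, then $N$ and $Y$ vanish on $S$. If $B(\xi,\cdot)=0$, then $\xi\in\V_0$.
\end{lemma}

\begin{proof}
For $v=(fh,0)$ with $f|_S=0$ we get $B=(1-n)\int_SN\,\pp_\nu f\,a$. For $v=(0,fh)$ we get $B=2(1-n)\int_Sf\,h(Y,\nu)\,a$. Both variations fix $\sigma$ and $\alpha$. So $\xi\in\V_1$ in all three cases. Now use \eqref{e:flux}. The variation $\delta\alpha$ is arbitrary even when $\delta h=0$, and in the last case $\delta a$ is arbitrary too.
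\end{proof}

\begin{lemma}\label{l:kid}
If $\rho(\xi)=0$, and $N$, $\pp_\nu N$ and $Y$ vanish on one component of $S$, then $\xi=0$. In particular $\rho$ is injective on $\V_0$.
\end{lemma}

\begin{proof}
On that component $\nabla Y$ is skew by \eqref{e:rho} and vanishes on $TS$, so it is zero. The equations $\rho(\xi)=0$ express $\nabla^2N$ and, after one differentiation, $\nabla^2Y$ linearly in $(N,dN,Y,\nabla Y)$. These quantities therefore solve a linear homogeneous ordinary differential equation along every path.
\end{proof}

\subsection{Symplectic closure}

For a function $u$ and a vector field $W$, consider the conformal variation
\[
\A(u,W)\doteq(uh,\LL W)\in\E .
\]
Up to terms of order at most one, $D\Phi\,\A(u,W)=\big((n-1)\Delta u,\,-2\dv\LL W\big)$. On the corner, $\delta a=\frac{n-1}2ua$ and $\delta\alpha=\LL W(\nu,\cdot)|_{TS}-\frac u2\alpha$. Put
\[
\W_0\doteq\{u=0,\ \LL W(\nu,\cdot)=0\text{ on }S\},\qquad
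\W_1\doteq\{\LL W(\nu,\nu)=0\text{ on }S\}.
\]
By \eqref{e:bc}, $D\Psi_i\,\A$ on $\W_i$ is an elliptic boundary value problem for $i=0,1$. Also $D\mu\,\A=0$ on $\W_0$.

\begin{lemma}[Multipliers are smooth]\label{l:mult}
Let $w\in\E$. Let $\lambda$ be a linear functional on the target of $\Phi$ such that $\lambda(D\Phi(v))=\omega(w,v)$ for all $v\in\A\W_0$. Then $\lambda=\langle\cdot,\xi\rangle$ for a smooth $\xi$.
\end{lemma}

\begin{proof}
Let $L=D\Phi\,\A$. Integrate only its second-order terms by parts. For $U=(u,W)\in\W_0$ and $N|_S=0$ this gives $\langle LU,\xi\rangle=\mathfrak a(U,\xi)$, where
\[
\mathfrak a(U,\xi)=\int_\Sigma\big(-(n-1)\langle du,dN\rangle+\langle\LL W,\LL Y\rangle\big)\mathrm{vol}_h+\langle L_1U,\xi\rangle
\]
and $L_1$ has order one. After a change of sign of $u$, this form satisfies G\aa rding's inequality on $H^1_0\times H^1$. So the Fredholm alternative and regularity up to the boundary hold for $\mathfrak a$ and for its transpose. The boundary conditions for $U$, essential and natural, are those defining $\W_0$. In particular, $L\W_0$ is the annihilator of finitely many smooth sections.

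The functional $U\mapsto\omega(w,\A U)$ pairs $U$ with smooth data on $\Sigma$ and on $S$. By hypothesis it vanishes on $\W_0\cap\ker L$. It therefore equals $\mathfrak a(\cdot,\xi')$ for a smooth $\xi'$. Then $\lambda-\langle\cdot,\xi'\rangle$ annihilates $L\W_0$, so it is a combination of those finitely many smooth sections.
\end{proof}

\begin{proposition}[Symplectic closure]\label{p:closure}
For $i=0,1$ we have $(\ker D\Psi_i)^\omega=\rho(\V_i)$. If $\rho$ is injective on $\V_i$, then $D\Psi_i$ is onto. In particular $D\Phi$ is always onto.
\end{proposition}

\begin{proof}
The inclusion $\supset$ follows from \eqref{e:green} and \eqref{e:flux}. Conversely, let $w\in(\ker D\Psi_i)^\omega$. By linear algebra,
\begin{equation}\label{e:lagrange}
\omega(w,v)=\lambda(D\Phi(v))+\lambda_\pp(D\mu(v))\qquad\text{for all }v\in\E,
\end{equation}
for linear functionals $\lambda$ and $\lambda_\pp$, with $\lambda_\pp=0$ if $i=0$. By Lemma \ref{l:mult}, $\lambda$ is a smooth $\xi$. Compare with \eqref{e:green} for $v$ supported in $\oS$. This gives $w=\rho(\xi)$, and then $B(\xi,\cdot)=\lambda_\pp\circ D\mu$. Lemma \ref{l:ann} gives $\xi\in\V_i$.

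A functional annihilating the range of $D\Psi_i$ satisfies \eqref{e:lagrange} with $w=0$. So $\xi\in\V_i$ and $\rho(\xi)=0$, whence $\xi=0$. Since $D\mu$ is onto, $\lambda_\pp=0$ as well.
\end{proof}

\subsection{Smoothness of the constraint set}

Orthogonality below refers to the $L^2$ product of the metric of $z_0$.

\begin{proposition}[Adapted charts]\label{p:chart}
Let $\E'\subset\E$ be a closed subspace on which $D\Psi_i$ is onto. Suppose $\E'\supset\A\W_i\cap Q^\perp$ for a finite-dimensional $Q\subset\E$. Then there is a continuous projection $\pr:\E\to\ker D\Psi_i$ with kernel in $\E'$ such that
\[
z\longmapsto\big(\pr(z-z_0),\Psi_i(z)\big)
\]
is a chart of $\X$ at $z_0$. In this chart, $z_0+\E'$ is given by $\pr(z-z_0)\in\E'$.
\end{proposition}

\begin{proof}
Impose finitely many independent integral conditions on $\W_i$, so that the resulting subspace $\W'$ has $\A\W'\subset\E'$ and $D\Psi_i\,\A$ is injective on it. Its image has finite codimension. Choose a finite-dimensional $Z\subset\E'$ that $D\Psi_i$ maps isomorphically onto a complement.

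Then $(U,\zeta)\mapsto D\Psi_i(\A U+\zeta)$ is an isomorphism from $\W'\times Z$ onto the target. Let $\pr$ be the projection along $\A\W'\oplus Z$. Lemma \ref{l:ift} solves
\[
\Psi_i(z_0+v+\A U+\zeta)=y
\]
for $(U,\zeta)$, with $v\in\ker D\Psi_i$ and $y$ as parameters. This gives the smooth inverse of the chart.
\end{proof}

\begin{remark}
Take $i=0$ and $\E'=\E$. Then $\C$ is a submanifold with $T\C=\ker D\Phi$, and $T\C^\omega=\rho(\V_0)\subset T\C$. This proves Theorem \ref{T1}(i).
\end{remark}

\section{Causal diamonds and the flux group}\label{s:diamonds}

\subsection{Attaching the corner}

Let $\hS$ be the double of $\Sigma$, and let $z_0\in\C$. Extend the data near $z_0$ to $\hS$ by a continuous affine extension operator \cite{See}. The extensions need not satisfy the constraints. Solve the reduced Einstein equations in wave gauge, with initial lapse $1$, initial shift $0$, and the gauge condition imposed at $t=0$ \cite[Ch.~VI]{CB}.

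For small $T$, and for all $z\in\X$ near $z_0$, this gives Lorentzian metrics $g_z$ on $[-T,T]\times\hS$ with the following properties.
\begin{itemize}
\item $dt$ and $\pp_t$ are timelike, $\pp_t=\nn$ on $\hS=\{t=0\}$, and $g_z$ induces $z$ on $\Sigma$.
\item $g_z$ depends smoothly on $z$. To see this, treat the parameter of a smooth curve of data as an extra space variable in the equivalent symmetric hyperbolic system.
\item If $z\in\C$, then $g_z$ is vacuum on the domain of dependence $D_z$ of $\oS$, because the gauge condition propagates there.
\end{itemize}
We call $\hM=(-T,T)\times\hS$ the \emph{slab}. For $z\in\C$, the set $D_z\subset\hM$ is also an open subset of $M_z$.

\begin{lemma}\label{l:glue}
The spacetime $\tM_z\doteq M_z\cup_{D_z}\hM$ is Hausdorff, and $\hS$ is a Cauchy surface of it. The domain of dependence of $\oS$ in $\tM_z$ is $M_z$.
\end{lemma}

\begin{proof}
Suppose $q_j\in D_z$ converges to $q$ in $M_z$ and to $\hat q$ in $\hM$. By the first convergence, the shadows of the $q_j$ lie in a compact set $C\subset\oS$. If $t(\hat q)=0$, then $\hat q\in C$. If $t(\hat q)>0$, each point of $I^-(\hat q)\cap\hS$ lies in $\sh(q_j)$ for large $j$. Such points are dense in $\sh(\hat q)$, so $\sh(\hat q)\subset C$. The case $t(\hat q)<0$ is the same. Thus $\hat q\in D_z$, and $\hat q=q$. So $\tM_z$ is Hausdorff.

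An inextendible causal curve of $\tM_z$ meets $M_z$ and $\hM$ in curves that are inextendible there. So it meets $\hS$. It does so only once, since $\hS$ separates $\tM_z$ and can be crossed in only one direction. The last statement follows from the definition of $D_z$.
\end{proof}

Near $S$ we use the coordinates $(x,s,r)\mapsto\exp_x(s\nn-r\nu)$, with $x\in S$. In them $M_z$ is the wedge $|s|<r$, because its boundary is ruled by the null geodesics normal to $S$.

Put $\ell_\pm=\nn\pm\nu$. The null second fundamental forms of $S$ are $\chi_\pm=K|_{TS}\pm k$, where $k$ is the second fundamental form of $S$ in $\Sigma$. So $S$ is totally geodesic in spacetime exactly when $\chi_+=\chi_-=0$.

\subsection{Isometries extend to the corner}

\begin{proposition}[Corner rigidity]\label{p:corner}
Let $\psi:M_{z'}\to M_z$ be an isometry. For any choice of slabs, $\psi$ extends to a smooth map into $\tM_z$ near each point of $S$. The extension restricts to a diffeomorphism $\phi$ of $S$, and there is $\beta\in C^\infty(S)$ with
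\[
d\psi\big(\ell'_\pm(x)\big)=e^{\pm\beta(x)}\,\ell_\pm(\phi(x)).
\]
\end{proposition}

\begin{proof}
\emph{Approaching the corner is an intrinsic notion.} For a sequence $q_j\in M_z$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $q_j$ approaches $S$ in $\tM_z$;
\item $\sh(q_j)$ eventually lies in every collar of $S$;
\item for each compact $C\subset M_z$, eventually $q_j\notin J(C)$.
\end{enumerate}
Indeed, causally related points have intersecting shadows, so (b) and (c) are equivalent. Clearly (a) implies (b). Conversely, the shadow of a slab point at time $t$ contains a ball of radius $c|t|$ about its projection, for a fixed $c>0$. A point outside $\{|t|\le T/2\}$ is reached from $\hS$ through $\{|t|=T/2\}$, so its shadow contains a ball of radius $cT/2$. Thus (b) implies (a). Condition (c) is preserved by $\psi$.

\emph{Geodesics from the corner keep an endpoint.} Fix $x\in S$ and let $c(r)=\exp_x(-r\nu')$ for $0<r\le\epsilon$. The unit spacelike geodesic $\gamma=\psi\circ c$ approaches $S$ as $r\to0$. For small $\epsilon$ it lies in $\{|t|\le T/2\}$. In an auxiliary Riemannian metric, $|\dot\gamma|^2\le C(1+\dot t^2)$. The geodesic equation gives $|\ddot t|\le C|\dot\gamma|^2$. Hence
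\[
\Big|\frac{d}{dr}\log(1+\dot t^2)\Big|\le C'|\dot t| .
\]
On a maximal interval where $\dot t\ne0$, the logarithm varies by at most $C'T$. The right endpoint of such an interval is $\epsilon$ or a zero of $\dot t$. So $\dot\gamma$ is bounded, and $\gamma$ extends as a geodesic of $\hM$ through $r=0$.

\emph{The extension.} Take $\epsilon$ so small that $o=c(\epsilon)$ and $x$ lie in a convex neighbourhood. By the previous step,
\[
\hat\psi=\exp_{\psi(o)}\circ\, d\psi_o\circ\exp_o^{-1}
\]
is defined and smooth near $x$. Let $q$ be a point of the wedge near $x$. The geodesic from $q$ to $o$ is $C^1$-close to $c$, so $r+s$ and $r-s$ increase along it. It therefore stays in the wedge, and $\hat\psi(q)=\psi(q)$.

By the first step $\hat\psi(S)\subset S$. The same argument applies to $\psi^{-1}$, so $\phi$ is a diffeomorphism. By continuity $d\hat\psi_x$ is a linear isometry. It maps the normal plane of $S$ to the normal plane, and preserves the time orientation and the wedge. It is therefore a boost on that plane.
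\end{proof}

Put $\pp\psi\doteq(\phi,\beta)$. Then $\pp(\psi_1\psi_2)=\pp\psi_1\,\pp\psi_2$. Applying the proposition to the identity of $M_z$ shows that nothing depends on the choice of slab. Since $\alpha(y)=g(\nabla_y\nn,\nu)$ and $\chi_\pm(y,y')=g(\nabla_y\ell_\pm,y')$, the corner data transform by
\begin{equation}\label{e:transf}
\sigma'=\phi^*\sigma,\qquad \alpha'=\phi^*\alpha+d\beta,\qquad \chi'_\pm=e^{\pm\beta}\phi^*\chi_\pm .
\end{equation}

\subsection{Cauchy embeddings}

\begin{definition}
A \emph{Cauchy embedding} is a smooth spacelike embedding $e:\Sigma\to\tM_z$ such that $e(S)=S$ and $e(\oS)$ is a Cauchy surface of $M_z$. We write $e^*z$ for the data it induces, and $\iota$ for the inclusion of $\Sigma$.
\end{definition}

By \cite{CG} and Proposition \ref{p:corner}, restriction to $\Sigma$ is a bijection from isometries $M_{z'}\to M_z$ to Cauchy embeddings with $e^*z=z'$. We write $\pp e$ for the corresponding $\pp\psi$.

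Let $N$ vanish on $S$ and have spacelike graph $\{t=N\}$ in the slab. Then this graph is a Cauchy embedding, with
\begin{equation}\label{e:graph}
\phi=\mathrm{id},\qquad \tanh\beta=\pp_\nu N .
\end{equation}
Indeed, extend $N$ by zero to $\hS$. Future causal curves cross $\{t=N\}$ only upwards, so this is a Cauchy surface of $\hM$. An inextendible causal curve meets its part over $\oS$ exactly when it misses $\hS\setminus\oS$, that is, when it meets $\oS$.

\begin{lemma}[Realising the flux group]\label{l:realise}
For every $(z,\gamma)\in\C\times\uG$ there is a Cauchy embedding into the slab with $\pp e=\gamma$. Locally it can be chosen to depend smoothly on $(z,\gamma)$.
\end{lemma}

\begin{proof}
The elements $(\phi,0)$ are realised by diffeomorphisms of $\Sigma$. A collar gives extensions that depend smoothly on $\phi$ locally.

For $(\mathrm{id},\beta)$, let $r$ be the distance to $S$ in the metric of $z_0$. Let $\eta\in C_c^\infty(\mathbb R)$ satisfy $\eta(0)=0$, $\eta'(0)=1$ and $|\eta'|\le1$. Take the graph of
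\[
N=-\epsilon\,\eta(r/\epsilon)\,\tanh\beta\,/\,|dr|_h ,
\]
with $\beta$ and $|dr|_h$ evaluated at the nearest point of $S$. At $z=z_0$ we have $N=O(\epsilon)$ and $|dN|\le\max|\tanh\beta|+O(\epsilon)$. So the graph is spacelike for small $\epsilon$. It stays spacelike for nearby $(z,\beta)$.
\end{proof}

\begin{lemma}[Isotopy]\label{l:isotopy}
Let $e$ be a Cauchy embedding with $\pp e=(\phi,0)$. There is a smooth path of Cauchy embeddings $e_s$, with $e_0=\iota$ and $\pp e_s=1$, such that $e=e_1\circ\varphi$ for some $\varphi\in\Diff(\Sigma)$ extending $\phi$.
\end{lemma}

\begin{proof}
The hypersurface $e(\Sigma)$ is tangent to $\hS$ along $S$. Extend it by a graph of small height and slope over $\hS\setminus\oS$. By the argument for \eqref{e:graph}, applied on the outer side, the result $\hS_1$ is a smooth spacelike Cauchy surface of $\tM_z$.

Choose Cauchy temporal functions $t_0$ and $t_1$ with zero sets $\hS$ and $\hS_1$. Each $(1-s)t_0+st_1$ is again a Cauchy temporal function. Its zero set $\hS_s$ contains $S$ and is tangent to $\hS$ there. Let $e_s$ project $\Sigma$ to $\hS_s$ along a fixed timelike vector field.

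Shadows of points are connected. So the components of $\tM_z\setminus J(S)$ are the domains of dependence of the components of $\hS_s\setminus S$. One of them is $M_z$, and by continuity in $s$ it corresponds to $e_s(\oS)$. Thus each $e_s$ is a Cauchy embedding, and $e_1(\Sigma)=e(\Sigma)$.
\end{proof}

The next lemma takes the place of properness of a gauge group action.

\begin{lemma}[No return]\label{l:noreturn}
Fix $x_0\in S$. A Cauchy embedding $e:\Sigma\to\tM_z$ is determined by $z$, the data $z'=e^*z$, and the jet $j^1e(x_0)$. Suppose that along a sequence
\[
z\to z_0,\qquad z'\to z_0,\qquad j^1e(x_0)\to j^1\iota(x_0).
\]
Then eventually $e$ takes values in the slab, and $e\to\iota$ in $C^\infty$. A family of Cauchy embeddings into the slab is smooth whenever $z$, $z'$ and $j^1e(x_0)$ vary smoothly.
\end{lemma}

\begin{proof}
Let $\nn_e$ be the future unit normal of $e$. The Gauss--Weingarten equations are
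\[
\nabla^{g_z}_U(de\,V)=de(\nabla^{h'}_UV)+K'(U,V)\,\nn_e,\qquad \nabla^{g_z}_U\nn_e=de\big(K'(U,\cdot)^\sharp\big).
\]
Along any path in $\Sigma$ starting at $x_0$, they form an ordinary differential equation for $(e,de,\nn_e)$. Its coefficients are determined by $z'$ and the spacetime metric. This gives uniqueness. It also gives joint smoothness in the endpoint and the parameters, which is the last assertion.

For the convergence, join $x_0$ to all points of $\Sigma$ by paths of bounded length. While the solution stays in $\{|t|\le T/2\}$, the coefficients converge to those of the system solved by $\iota$. So do the initial values. By Gr\"onwall's inequality and continuation along each path, $(e,de,\nn_e)$ converges uniformly to the solution for $\iota$. In particular it never reaches $|t|=T/2$. Since $\tM_z$ is Hausdorff, there is no other way to leave the compact set $\{|t|\le T/2\}$. The equations then give convergence of all higher derivatives.
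\end{proof}

Note that $j^1e(x_0)$ is a smooth function of $z$, $z'$, $j^1\phi(x_0)$ and $\beta(x_0)$.

\begin{remark}
By Lemma \ref{l:realise}, any isometry can be composed with a boost to achieve $\beta=0$. Lemma \ref{l:isotopy} then shows that $\phi$ extends to $\Sigma$, so $\pp\psi\in\uG$. By Lemma \ref{l:noreturn}, $\pp\psi$ determines $\psi$. This proves Theorem \ref{T1}(ii).
\end{remark}

\section{Symplectic reduction with corners}\label{s:reduction}

\subsection{Slices}

Fix an auxiliary Riemannian metric on $\hS$ for which $S$ is totally geodesic, with exponential map $\exp^*$. For small $\xi=(N,Y)$ and $z\in\X$ near $z_0$, put
\[
e_\xi(x)=\big(N(x),\exp^*_xY(x)\big),\qquad z\triangleleft\xi\doteq\text{the data induced by $g_z$ on }e_\xi .
\]
At each point, $z\triangleleft\xi$ is a smooth function of $z$ and $j^2\xi$. Its metric involves only $j^1\xi$. For $z\in\C$, its derivative in $\xi$ at $0$ is $\rho_z$.

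Say that an isometry or Cauchy embedding has \emph{type $0$} if it induces $1\in\uG$. Every isometry or Cauchy embedding has \emph{type $1$}. By \eqref{e:graph}, the Cauchy embeddings of type $i$ near $\iota$ are exactly the $e_\xi$ with $\xi\in\V_i$ small. Moreover,
\begin{equation}\label{e:inf}
\tfrac{d}{ds}\big|_{s=0}\,\pp e_{s\xi}=\pp\xi\qquad(\xi\in\V_1).
\end{equation}

\begin{lemma}\label{l:free}
Suppose $S$ is not totally geodesic. If $\rho(\xi)=0$ and $N$, $Y$ vanish on $S$, then $\xi=0$. At a regular point, $\rho$ is injective on $\V_1$.
\end{lemma}

\begin{proof}
Let $\xi\in\V_1$ with $\rho(\xi)=0$, and write $\pp\xi=(y,\beta)$. Differentiating \eqref{e:transf} gives $\mathcal L_y\sigma=0$. So $y=0$ in both cases. The other two equations then give $d\beta=0$ and $\beta\chi_\pm=0$. Thus $\beta$ vanishes on a component of $S$, and Lemma \ref{l:kid} applies.
\end{proof}

\begin{proposition}[Slice theorem]\label{p:slice}
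Let $i=0$ and $z_0\in\C$ be arbitrary, or let $i=1$ and $z_0$ be regular. There are a submanifold $\Sl\subset\C$ through $z_0$ and a convex neighbourhood $\mathcal N$ of $0$ in $\V_i$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $(s,\xi)\mapsto s\triangleleft\xi$ is a diffeomorphism from $\Sl\times\mathcal N$ onto an open subset of $\C$, called the \emph{tube}.
\item If $s,s'\in\Sl$ and $\psi:M_{s'}\to M_s$ is an isometry of type $i$, then $s=s'$ and $\psi=\mathrm{id}$.
\item For $i=1$ we have $\Sl\simeq\mathcal R\times\mathcal U$, with $\mathcal R$ open in a Fr\'echet space, $\mathcal U\subset\F$ open, and $\mu$ the second projection.
\end{enumerate}
\end{proposition}

\begin{proof}
All linear operators are taken at $z_0$. By Lemmas \ref{l:kid} and \ref{l:free}, $\rho$ is injective on $\V_i$. So $D\Psi_i$ is onto.

\emph{Step 1: gauge operators.} Let $\delta h^\circ$ be the trace-free part of $\delta h$. Define
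\[
G_0v=\big(\Delta\tr\delta K,\ \dv\delta h^\circ\big),\qquad
G_1v=\big(\tr\delta K,\ \dv\delta h^\circ,\ \delta h(\nu,\cdot)|_{TS}\big).
\]
Then $G_i\A=0$. By \eqref{e:rho}, $G_0\rho$ has principal part $(\Delta^2N,\dv\LL Y)$, and $\V_0$ imposes the Dirichlet conditions for both operators. The operator $G_1\rho$ has interior principal part $(\Delta N,\dv\LL Y)$. On $\V_1$ it carries the Dirichlet condition for $N$ and the third condition in \eqref{e:bc} for $Y$. So $G_i\rho$ on $\V_i$ is elliptic in both cases.

\emph{Step 2: a linear slice.} Let $Q=\rho(\V_i)\cap\ker G_i$, which is finite-dimensional. Put $\E^\flat=\ker G_i\cap Q^\perp$. Then the sum $\E^\flat\oplus\rho(\V_i)$ is direct and has finite codimension in $\E$. Since $\E^\flat\supset\A\W_i\cap Q^\perp$, the space $D\Psi_i(\E^\flat)$ has finite codimension $d$.

The space $\E^\flat\cap\ker D\Psi_i$ is infinite-dimensional. Indeed, $\ker G_i$ contains $(0,\delta K)$ for every trace-free $\delta K$. The range of $\LL$ has infinite codimension among these tensors, by counting jets at a point and using $\frac{n(n+1)}2-1>n$. So $\A\W_i\cap Q^\perp$ has infinite codimension in $\E^\flat$, while its image under $D\Psi_i$ has finite codimension.

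Enlarge $Q$ by a $d$-dimensional subspace of $\E^\flat\cap\ker D\Psi_i$, and redefine $\E^\flat$ accordingly. This leaves $D\Psi_i(\E^\flat)$ unchanged. The codimension $c$ of $\E^\flat\oplus\rho(\V_i)$ is now at least $d$. Choose a $c$-dimensional $Z\subset\E$ in general position, so that it maps onto both $\E/(\E^\flat\oplus\rho(\V_i))$ and the cokernel of $D\Psi_i|_{\E^\flat}$. With $\E'=\E^\flat\oplus Z$ we obtain
\begin{equation}\label{e:split}
\E=\E'\oplus\rho(\V_i),\qquad D\Psi_i|_{\E'}\text{ is onto}.
\end{equation}
By Proposition \ref{p:chart}, $\Sl=\C\cap(z_0+\E')$ is a submanifold near $z_0$, and (c) holds.

\emph{Step 3: gauge fixing.} Let $Z'$ be a finite-dimensional complement of $G_i(\E)$ in the target of $G_i$. For $z$ near $z_0$, consider the system
\[
G_iv=\zeta',\qquad v\perp Q,\qquad\text{where } v=z\triangleleft\eta-z_0-\zeta ,
\]
in the unknowns $(\eta,\zeta,\zeta')\in\V_i\times Z\times Z'$. Any solution has $\zeta'=0$. So the system says exactly that $z\triangleleft\eta\in z_0+\E'$.

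The operator $G_i$ and the orthogonal projection to $Q$ identify $\E/\E^\flat$ with $G_i(\E)\times Q$. By \eqref{e:split}, the linearised system is therefore bijective. It is elliptic by Step 1. Lemma \ref{l:ift} gives a unique small solution $\eta(z)$, smooth in $z$. For $z\in\C$ put $P(z)=z\triangleleft\eta(z)\in\Sl$. By uniqueness, $\eta=0$ on $\Sl$.

\emph{Step 4: proof of (b).} Suppose (b) fails for every shrinking of $\Sl$. Then there are $s_j,s_j'\to z_0$ in $\Sl$ and Cauchy embeddings $e_j\neq\iota$ of type $i$ with $e_j^*s_j=s_j'$. Write $\pp e_j=(\phi_j,\beta_j)$.

For $i=0$ we have $\pp e_j=1$, and we take any $x_0\in S$. For $i=1$, the first equation of \eqref{e:transf}, properness and regularity give $\phi_j\to\mathrm{id}$. Choose $x_0$ where $\chi_+$ or $\chi_-$ is nonzero. The last equation of \eqref{e:transf} gives $\beta_j(x_0)\to0$.

In both cases Lemma \ref{l:noreturn} gives $e_j=e_{\xi_j}$ with $\xi_j\to0$ in $\V_i$. Since $s_j\triangleleft\xi_j\in\Sl$, uniqueness in Step 3 gives $\xi_j=\eta(s_j)=0$ for large $j$. This is a contradiction.

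\emph{Step 5: proof of (a).} The embedding $e_{\eta(z)}$ defines an isometry $M_{P(z)}\to M_z$. Its inverse restricts to a Cauchy embedding into $\tM_{P(z)}$ that induces $z$. Its corner value $(\pp e_{\eta(z)})^{-1}$ is smooth in $z$ and equals $1$ at $z_0$. By Lemma \ref{l:noreturn}, for $z$ near $z_0$ this embedding is $e_{\xi(z)}$, with $\xi(z)\in\V_i$ smooth in $z$.

So $z\mapsto(P(z),\xi(z))$ is a smooth right inverse of $(s,\xi)\mapsto s\triangleleft\xi$. The latter map is injective by (b). Shrinking $\Sl$ and $\mathcal N$ gives (a).
\end{proof}

\subsection{First stage: the constraints}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
For each $z\in\C$, let $\Sl_z$ be a slice for $i=0$. Let $P_z$ be the projection of its tube onto $\Sl_z$. By (b), two points of the tube are equivalent exactly when they have the same image under $P_z$. So each equivalence class is a submanifold, with tangent space $\rho_z(\V_0)=T_z\C^\omega$ at each of its points $z$.

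The closed form $\omega|_\C$ thus has the tangent spaces of the fibres of $P_z$ as its kernel. These fibres are connected. Hence $\omega|_{\Sl_z}$ is weakly nondegenerate, and
\begin{equation}\label{e:basic}
\omega|_\C=P_z^*(\omega|_{\Sl_z})\quad\text{on the tube.}
\end{equation}

Call $z$ and $z'$ \emph{linked} if there is a germ of symplectomorphism $(\Sl_z,z)\to(\Sl_{z'},z')$ that sends each point to an equivalent one. This is an equivalence relation. We claim that $z\sim z'$ implies that $z$ and $z'$ are linked.

First suppose $z'\sim z$ lies in the tube of $z$, so that $z'=z\triangleleft\xi$. The map $s\mapsto P_{z'}(s\triangleleft\xi)$ has inverse $P_z$ by (b), and is symplectic by \eqref{e:basic}. Next suppose $z'=\varphi^*z$ with $\varphi|_S=\mathrm{id}$. Then $s\mapsto P_{z'}(\varphi^*s)$ works, because $\varphi^*$ preserves $\omega$. In general, Lemma \ref{l:isotopy} gives a continuous path $z_s=e_s^*z$ in the class of $z$, with $z'=\varphi^*z_1$. Nearby points of this path are linked by the first case. This proves the claim.

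The injective maps $\pi_\circ|_{\Sl_z}$ now form an atlas. Indeed, let $s\in\Sl_z$ and $s'\in\Sl_{z'}$ be equivalent. Near $s$, the transition map is the composition of $P_s$, the link from $\Sl_s$ to $\Sl_{s'}$, and $P_{z'}$. So it is defined on an open set, smooth and symplectic. The forms $\omega|_{\Sl_z}$ glue to $\uo$.

In these charts $\pi_\circ$ is $P_z$. So it is a submersion, and the manifold topology is the quotient topology. The model spaces are closed subspaces of $\E$, hence nuclear. Finally, $\ker d\pi_\circ=T\C^\omega$, so a smooth curve is characteristic exactly when it lies in a fibre.
\end{proof}

\subsection{Second stage: flux superselection}

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
Set $[z]\cdot\gamma=[e^*z]$ for any Cauchy embedding with $\pp e=\gamma$. Such an $e$ exists by Lemma \ref{l:realise}. Since $\pp$ respects composition, this is a well-defined right action. The same lemma shows that it is smooth. The descriptions of the stabilisers and of the orbit space follow from Theorem \ref{T1}(ii).

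By \eqref{e:transf}, $\mu$ descends to $\uC$ and is equivariant. By \eqref{e:inf}, the fundamental vector of $\pp\xi$ is $d\pi_\circ\rho(\xi)$. Equations \eqref{e:green} and \eqref{e:flux}, restricted to $T\C$, give
\[
\uo\big(d\pi_\circ\rho(\xi),\cdot\big)=d\langle\mu,\pp\xi\rangle .
\]
Each boost lies on a one-parameter subgroup, so it preserves $\uo$ by Cartan's formula. The elements $(\phi,0)$ act through diffeomorphisms of $\Sigma$, which preserve $\omega$. This proves (i).

The displayed equation says that $\ker d\mu$ is the symplectic orthogonal of the infinitesimal orbit. The converse is Proposition \ref{p:closure} for $i=1$.
\end{proof}

\begin{lemma}\label{l:dense}
Regular data are open and dense in $\C$.
\end{lemma}

\begin{proof}
Openness follows from Ebin's theorem. Let $z\in\C$. Pulling $z$ back by an embedding $\Sigma\to\oS$ close to the identity gives nearby vacuum data. We can perturb the $2$-jet of this embedding at a boundary point so as to change $k$ there, keeping the $1$-jet fixed. So we may assume that $S$ is not totally geodesic.

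Let $\E'=\{v:\delta\sigma=0\}$, which contains $\A\W_0$. A functional annihilating $D\Phi(\E')$ is a smooth $\xi$, by Lemma \ref{l:mult} with $w=0$. By \eqref{e:green}, $\rho(\xi)=0$ and $B(\xi,\cdot)$ vanishes on $\E'$. Lemmas \ref{l:ann} and \ref{l:free} give $\xi=0$. So $D\Phi$ is onto on $\E'$.

In the chart of Proposition \ref{p:chart}, the map $z\mapsto\sigma$ on $\C$ is therefore affine, with linear part $\ker D\Phi\ni v\mapsto\delta\sigma$. This linear map is onto, because $\E=\ker D\Phi+\E'$. Hence it is open. Metrics without isometries are dense, so there are regular data arbitrarily near $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Regularity is invariant by \eqref{e:transf}, and it is open and dense by Lemma \ref{l:dense}. Let $\Sl\simeq\mathcal R\times\mathcal U$ be a slice for $i=1$ consisting of regular data. The map
\[
\Sl\times\uG\to\uC,\qquad(s,\gamma)\mapsto[s]\cdot\gamma
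\]
is smooth and equivariant. It is injective by Proposition \ref{p:slice}(b). On the tube we have $[s\triangleleft\xi]=[s]\cdot\pp e_\xi$. Together with local sections of $\pi_\circ$, this gives a smooth inverse near each $[s]$. By equivariance, the map is a diffeomorphism onto an open invariant set. These maps are the required trivialisations. Their transition maps are smooth, so the slices form an atlas of $\uuC_\reg$. The formula for $\mu$ follows from (c) and equivariance.
\end{proof}

\subsection{The space of on-shell fluxes}

\begin{proposition}\label{p:allfluxes}
For every metric $\sigma$ and $1$-form $\alpha$ on $S$, there is $z\in\C$ that induces them and has $\tr_\sigma K\ne0$.
\end{proposition}

\begin{proof}
We use the conformal method. Extend $\sigma$ to a metric $\bar h$ on $\Sigma$. After a perturbation in an interior ball, $\bar h$ has no conformal Killing fields \cite{BCS}. By Korn's inequality we can then solve
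\[
\dv\LL W=0\ \text{ in }\Sigma,\qquad \LL W(\nu,\cdot)|_{TS}=\alpha,\quad \LL W(\nu,\nu)=0\ \text{ on }S .
\]
Choose a constant $\tau\ne0$ with $\kappa\doteq\frac{n-1}n\tau^2-2\Lambda>0$, and put $c_n=\frac{4(n-1)}{n-2}$. Consider the Lichnerowicz equation
\[
-c_n\Delta u+R_{\bar h}u+\kappa\,u^{\frac{n+2}{n-2}}-|\LL W|^2u^{-\frac{3n-2}{n-2}}=0,\qquad u|_S=1 .
\]
A large constant is a supersolution. Let $u_-$ solve $-c_n\Delta u_-+(\max|R_{\bar h}|+\kappa)u_-=0$ with $u_-|_S=1$. Then $0<u_-\le1$, so $u_-$ is a subsolution. Hence there is a smooth positive solution $u$. The data
\[
h=u^{\frac4{n-2}}\bar h,\qquad K=u^{-2}\LL W+\tfrac\tau nh
\]
are vacuum. They induce $\sigma$ and $\alpha$, and $\tr_\sigma K=\frac{n-1}n\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
Let $(a,\alpha)\in\F$. On the components of $S$, choose pairwise non-homothetic metrics without isometries. Rescale each one and apply Moser's theorem, so that the area density becomes $a$. Proposition \ref{p:allfluxes} then gives regular data with flux $(a,\alpha)$. The map $\mu$ is a submersion because $(r,f,\gamma)\mapsto(r,f\cdot\gamma,\gamma)$ is a diffeomorphism onto an open set.
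\end{proof}

\begin{corollary}
For every $f\in\F$, the set $\mu^{-1}(f)\cap\uC_\reg$ is a nonempty submanifold. The kernel of $\uo$ on it consists exactly of the fundamental vectors of the stabiliser algebra of $f$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{T2}(iv). By Theorem \ref{T2}(ii), the kernel is the intersection of $\ker d\mu$ with the infinitesimal orbit. Now use equivariance.
\end{proof}

\begin{remark}[Labels of the sectors]
The corollary says that the reduced form on each regular sector is nondegenerate. By Theorem \ref{T2}(iii), the regular part of a sector is a submanifold of $\uuC_\reg$ wherever its coadjoint orbit is a submanifold of $\F$. For $S=S^2$, an orbit whose vorticity $d\alpha/a$ is a simple Morse function is classified by the measured Reeb graph of that function, which includes the total area \cite{IKM,DFMS}. By Theorem \ref{T2}(iv), all these labels occur, whatever the topology of $\Sigma$.
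\end{remark}

\section{An application to Kerr--de Sitter spacetime}\label{s:kds}

The first statement of Theorem \ref{T3} is topological. The space $\uC$ is second countable, as an open image of $\C$. Being locally Fr\'echet, it is a Baire space with closed points. Let $(U_j)$ be a countable base. The complement of $\bigcup_j\pp U_j$ is a dense $G_\delta$ set. Let $x$ lie in it and let $y\ne x$. Choose $U_j\ni y$ with $x\notin U_j$. Then $x\notin\overline{U_j}$, so $x$ and $y$ are separated.

For the second statement we use the fact that crossing a nearly degenerate horizon takes a diverging amount of Killing time. The same effect appears in extremal critical collapse \cite{KU}. We cross two such regions, so that the two delays cancel at the corner.

\subsection{A family of gauge-equivalent slices}

The Kerr--de Sitter metric with mass $m$ and rotation parameter $b$ is
\[
g=-\frac{\Delta_r}{\varrho^2}\vartheta^2+\varrho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_\theta\sin^2\theta}{\varrho^2}\Big(b\,dt-\frac{r^2+b^2}{\Xi}d\varphi\Big)^2,
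\]
where
\begin{gather*}
\vartheta=dt-\frac{b\sin^2\theta}{\Xi}d\varphi,\qquad \varrho^2=r^2+b^2\cos^2\theta,\qquad \Xi=1+\tfrac\Lambda3b^2,\\
\Delta_r=(r^2+b^2)\big(1-\tfrac\Lambda3r^2\big)-2mr,\qquad \Delta_\theta=1+\tfrac\Lambda3b^2\cos^2\theta .
\end{gather*}
Fix $\Lambda>0$ and a small $b>0$. On $r>0$, the function $(r^2+b^2)(1-\frac\Lambda3r^2)/2r$ decreases to a nondegenerate minimum $m_0>0$ at a point $r_0$. It then rises to a maximum and decreases to $-\infty$. So for $m\le m_0$ close to $m_0$, the function $\Delta_r$ has a simple zero $r_c(m)>r_0$. It is positive on $(0,r_c)$, except for a double zero at $r_0$ when $m=m_0$.

Let $m<m_0$. The Kruskal extension across $r_c$ contains two copies of the region $0<r<r_c$, joined at a bifurcation sphere. The commuting Killing fields $\mathsf T=\pp_t$ and $\mathsf Z=\pp_\varphi$ extend to it \cite{Bor}. Fix $0<r_1<r_0$. Parametrise the part $r\ge r_1$ of the slice $t=0$, in both copies, by $\Sigma=S^2\times[-1,1]$, with
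\[
r=r_c-(r_c-r_1)x^2,\qquad x\in[-1,1].
\]
Near $x=0$ the data are smooth in $(m,x)$, since $\Delta_r/x^2$ is smooth and positive there.

Choose a cutoff $0\le\eta(r)\le1$, supported in a small interval about $r_0$ and equal to $1$ near $r_0$. Define $F$ and $G$ by
\[
F'=\eta\,\frac{r^2+b^2-\Delta_r}{\Delta_r},\qquad G'=\eta\,\frac{b\,\Xi}{\Delta_r},\qquad F(r_1)=G(r_1)=0 .
\]
For $s\in[-1,1]$, move each point of the slice by the flow of $\mathsf T$ for time $sF(r)$, and by that of $\mathsf Z$ for time $sG(r)$. Near $x=0$ this is a fixed isometry. Near $x=\pm1$ it is the identity. Since $0<\Delta_r<r^2+b^2$,
\begin{align*}
\varrho^2\,|dt-sF'dr|_g^2&=-\frac{(r^2+b^2)^2}{\Delta_r}+\frac{b^2\sin^2\theta}{\Delta_\theta}+s^2\Delta_rF'^2\\
&\le-2(r^2+b^2)+\Delta_r+b^2\ \le\ -r^2 .
\end{align*}
So all these hypersurfaces are spacelike. Let $z_m^s\in\C$ be their data. The deformation vanishes near the corner, so $s\mapsto z^s_m$ is a characteristic curve. By Theorem \ref{T1},
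\begin{equation}\label{e:equiv}
z_m^{+1}\sim z_m^{-1}\qquad(m<m_0).
\end{equation}

\subsection{The extremal limit}

\begin{lemma}\label{l:limit}
As $m\uparrow m_0$, the data $z_m^{\pm1}$ converge in $\C$ to limits $z^\pm$. The Killing initial data of $\mathsf T$ and $\mathsf Z$ converge as well.
\end{lemma}

\begin{proof}
By symmetry, all these data depend on $F$ and $G$ only through their derivatives. So they converge away from $r=r_0$. Near $r_0$, and for $s=\pm1$, use the coordinates
\[
d\bar t=dt-s\,\frac{r^2+b^2}{\Delta_r}dr,\qquad d\bar\varphi=d\varphi-s\,\frac{b\,\Xi}{\Delta_r}dr .
\]
With $\bar\vartheta=d\bar t-b\sin^2\theta\,d\bar\varphi/\Xi$, the metric becomes
\begin{equation}\label{e:EF}
g=-\frac{\Delta_r}{\varrho^2}\bar\vartheta^2-2s\,\bar\vartheta\,dr+\frac{\varrho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\varrho^2}\Big(b\,d\bar t-\frac{r^2+b^2}{\Xi}d\bar\varphi\Big)^2 .
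\end{equation}
This is smooth and nondegenerate through $(m,r)=(m_0,r_0)$. For suitable integration constants, the hypersurface is $\bar t=-sr$, and $\bar\varphi$ is the azimuth on $\Sigma$. It is spacelike in the limit, by the uniform bound above.
\end{proof}

\begin{proposition}\label{p:ineq}
The limits are not equivalent: $z^+\not\sim z^-$.
\end{proposition}

\begin{proof}
Suppose they are. Then one diamond $M$ has Cauchy surfaces $\Sigma^\pm$ with data $z^\pm$ and the same framed corner. The data agree near the boundary. By uniqueness for the Gauss--Weingarten equations, the two embeddings agree there. The Killing initial data also agree there. So those on $\Sigma^+$ and on $\Sigma^-$ extend to the same commuting Killing fields $\mathsf T$, $\mathsf Z$ on $M$.

On $\Sigma^\pm$, the field $\mathsf Z$ vanishes exactly on the two polar segments. Let $I^\pm$ be the northern ones. They overlap near the corner, so they lie in one component $\mathcal A$ of the zero set of $\mathsf Z$. This component is a closed, totally geodesic, timelike surface, and $\mathsf T$ is tangent to it. The sets $\mathcal A\cap\Sigma^\pm$ are Cauchy curves of $\mathcal A$. They are therefore connected and equal to $I^\pm$, and $\mathcal A\simeq\mathbb R^2$.

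The future null directions of $\mathcal A$ thus form two global families. On both $I^+$ and $I^-$, a future null vector $V$ is assigned to its family by the sign of $g(V,\pp_x)$. The rule is the same for both curves, because they overlap.

Along $I^\pm$ we have $g(\mathsf T,\mathsf T)=-\Delta_r/(r^2+b^2)$. Choose the time orientation so that on the axis $\mathsf T$ is future-directed for $x<0$. It then vanishes at $x=0$ and is past-directed for $x>0$. So $I^\pm$ has exactly one point $q^\pm$ where $\mathsf T$ is nonzero, null and future-directed, namely $r=r_0$ with $x<0$. There $\pp_x$ is a positive multiple of $\pp_r\mp\pp_{\bar t}$. By \eqref{e:EF},
\[
g(\mathsf T,\pp_x)<0\ \text{ at }q^+,\qquad g(\mathsf T,\pp_x)>0\ \text{ at }q^- .
\]
So $\mathsf T(q^+)$ and $\mathsf T(q^-)$ belong to different families.

The function $g(\mathsf T,\mathsf T)$ is constant along $\mathsf T$ and has a double zero along $I^+$ at $q^+$. Hence $\nabla_{\mathsf T}\mathsf T=0$ at $q^+$. Let $\gamma\subset\mathcal A$ be the maximal null geodesic with $\dot\gamma(0)=\mathsf T(q^+)$. Along it, $\mathsf T$ and $\dot\gamma$ are Jacobi fields with the same initial values. So $\mathsf T=\dot\gamma$ everywhere on $\gamma$. The geodesic must meet $I^-$, and it can do so only at $q^-$. Then $\mathsf T(q^+)$ and $\mathsf T(q^-)$ belong to the same family, which is a contradiction.
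\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
By \eqref{e:equiv} and Lemma \ref{l:limit}, the curve $m\mapsto[z_m^{+1}]$ converges in $\uC$ to both $[z^+]$ and $[z^-]$. These points are distinct by Proposition \ref{p:ineq}. A continuous function that is constant on characteristic leaves agrees at $z_m^{+1}$ and $z_m^{-1}$, and therefore at $z^+$ and $z^-$.
\end{proof}

\end{document}
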